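# The Zappa–Szép product of a Fell bundle via monomial matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duwenig and Li proved that the Zappa–Szép product of a Fell bundle $B$ and a groupoid is a Fell bundle. We give a short proof. Each element of the product is recorded as a monomial matrix with entries in $B$. Multiplication becomes matrix multiplication and the involution becomes the conjugate transpose, so the axioms are inherited from $B$. We also give short proofs of their embedding theorem and their $C^*$-blend theorem.

## 1. Previous results and what is new

Let $(G,H)$ be a matched pair of groupoids, and let $B$ be a Fell bundle over $G$ with a compatible action $\beta$ of $H$. The main theorem of Duwenig and Li [DL1, Theorem 3.8], on which the rest of their paper rests, says that $B\bowtie_\beta H$ is a Fell bundle over $G\bowtie H$.

Semidirect products of Fell bundles are treated in [KMQW] for group actions and in [HKQW] for groupoid actions. Duwenig and Li later extended their construction to self-similar actions of groupoids that need not be étale [DL2]. The associativity of Zappa–Szép products of categories belongs to the theory of distributive laws [RW] (see also [MS]), which does not address the involution or the norm.

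The simplest complete proof of the theorem that I know of is the direct verification in [DL1]. It expands both sides of each axiom and reconciles them using matched-pair identities. For example, $(cd)^*=d^*c^*$ takes two chains, of six and five equalities, in nested restrictions. These rely on auxiliary formulas for $(h\cdot x)^{-1}$ and $(h|_x)^{-1}$.

**What is new is the proof.** To an element $c$ over $k\in G\bowtie H$ we attach entries $c[t]\in B$, indexed by $t\in H$. They satisfy
$$(cd)[t]=c[t]\,d[t^k],\qquad c^*[t^k]=c[t]^*,$$
where $t\mapsto t^k$ is the action of $G\bowtie H$ on the cosets of $G$. Each identity takes one line to prove. Together they replace the separate computations for associativity, $(cd)^*$, $c^{**}$ and $c^*c$. No nested restriction and neither auxiliary formula occurs.

The proof uses no result of [DL1]. Its only outside inputs are:

- the groupoid $G\bowtie H$, which is needed to state the theorem;
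- the fact that a $*$-isomorphism of $C^*$-algebras is isometric.

The idea is adapted from the classical monomial, or wreath product, embedding of a group relative to a subgroup [KK], and from the regular representation of a crossed product. For groups, a related operator formula appears in [DL1, §6], after the bundle has been constructed. The short argument for (6) below is that of [DL1, 3.2–3.3], and we include it in full.

## 2. The statement

**Matched pairs.** Let $G$ and $H$ be topological groupoids with the same unit space $U$. They form a *matched pair* if there are a continuous left action $h\cdot x\in G$ of $H$ and a continuous right action $h|_x\in H$ of $G$, both defined when $s(h)=r(x)$, such that
$$s(h\cdot x)=r(h|_x),\qquad h\cdot(xy)=(h\cdot x)(h|_x\cdot y),\qquad (gh)|_x=g|_{h\cdot x}\,h|_x .$$
Their Zappa–Szép product [AA, BPRRW] is the topological groupoid
$$K=G\bowtie H=\{(x,h)\in G\times H: s(x)=r(h)\},$$
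with $r(x,h)=r(x)$, $s(x,h)=s(h)$ and
$$(x,g)(y,h)=\bigl(x(g\cdot y),\,g|_y\,h\bigr),\qquad (x,h)^{-1}=\bigl(h^{-1}\cdot x^{-1},\,h^{-1}|_{x^{-1}}\bigr).\tag{1}$$
It contains $G$ and $H$ as subgroupoids, via $x=(x,s(x))$ and $h=(r(h),h)$. Every element factors uniquely as $xh=(x,h)$, and $hx=(h\cdot x)(h|_x)$. In particular, $h\cdot s(h)=r(h)$ and $r(x)|_x=s(x)$.

**Fell bundles.** An *upper semicontinuous Banach bundle* over $G$ is a continuous open surjection $p\colon B\to G$ whose fibres $B_x$ are complex Banach spaces, such that:

- the norm is upper semicontinuous;
- addition and multiplication by each scalar are continuous;
- $b_i\to0_x$ whenever $p(b_i)\to x$ and $\|b_i\|\to0$.

It is a *Fell bundle* if it has a continuous product $ab$, defined when $p(a)p(b)$ is, and a continuous map $b\mapsto b^*$, satisfying the following axioms.

| | | | |
|---|---|---|---|
| (F1) | $p(ab)=p(a)p(b)$ | (F6) | $*$ is conjugate linear |
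| (F2) | the product is bilinear | (F7) | $(ab)^*=b^*a^*$ |
| (F3) | the product is associative | (F8) | $b^{**}=b$ |
| (F4) | $\lVert ab\rVert\le\lVert a\rVert\lVert b\rVert$ | (F9) | $\lVert b^*b\rVert=\lVert b\rVert^2=\lVert b^*\rVert^2$ |
| (F5) | $p(b^*)=p(b)^{-1}$ | (F10) | $b^*b\ge0$ in the $C^*$-algebra $B_{s(p(b))}$ |

**Compatible actions.** A *compatible action* of $H$ on $B$ is a continuous map $(h,b)\mapsto\beta_h(b)$, defined when $s(h)=r(p(b))$, such that:

- (A1) $\beta_h$ maps $B_x$ linearly into $B_{h\cdot x}$;
- (A2) $\beta_{gh}=\beta_g\beta_h$;
- (A3) $\beta_u$ is the identity for $u\in U$;
- (A4) $\beta_h(ab)=\beta_h(a)\,\beta_{h|_{p(a)}}(b)$;
- (A5) $\beta_h(a)^*=\beta_{h|_{p(a)}}(a^*)$.

**Theorem 1** (Duwenig–Li). *Let $(G,H)$ be a matched pair, $B$ a Fell bundle over $G$, and $\beta$ a compatible action. Put*
$$C=B\bowtie_\beta H=\{(b,h)\in B\times H: s(p(b))=r(h)\},\qquad q(b,h)=(p(b),h).$$
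*Give $C$ the subspace topology, and give $C_{(x,h)}=B_x\times\{h\}$ the Banach space structure of $B_x$. Then $q\colon C\to K$ is a Fell bundle under the operations*
$$(a,g)(b,h)=\bigl(a\beta_g(b),\,g|_{p(b)}\,h\bigr),\qquad (b,h)^*=\bigl(\beta_{h^{-1}}(b^*),\,h^{-1}|_{p(b)^{-1}}\bigr).\tag{2}$$

In [DL1] the groupoids are locally compact, Hausdorff and étale. The proof below needs none of these hypotheses. The bundle need not be saturated, separable or unital.

## 3. Proof of Theorem 1

### Step 1. The underlying bundle

The space $C$ is the pullback of $B$ along the continuous map $K\to G$, $(x,h)\mapsto x$, so it is an upper semicontinuous Banach bundle. Explicitly, the continuous surjection $q$ is open because
$$q\bigl((V\times W)\cap C\bigr)=(p(V)\times W)\cap K,$$
and the other conditions are those of $B$ in the first coordinate.

By (A1), applying $p$ to the first coordinates in (2) gives exactly (1). Whether an expression in (2) is defined, and whether it lies in $C$, depends only on these base points. So the operations are well defined and satisfy (F1) and (F5). They are composites of continuous maps. They satisfy (F2) and (F6) because each $\beta_h$ is fibrewise linear.

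### Step 2. Matrix entries

By unique factorization, each coset $Gm$, with $m\in K$, contains exactly one element of $H$. For $k\in K$ and $t\in H$ with $s(t)=r(k)$, let $t^k$ be the element of $H$ in $Gtk$. This is right multiplication on cosets, so
$$s(t^k)=s(k),\qquad t^{s(t)}=t,\qquad (t^k)^l=t^{kl}.\tag{3}$$
If $k=xg$ with $x\in G$ and $g\in H$, then $tk=(t\cdot x)(t|_x\,g)$, and so $t^k=t|_x\,g$.

For $c=(a,g)\in C_k$ and $t\in H$ with $s(t)=r(k)$, define
$$c[t]=\beta_t(a)\in B.$$
Think of $c$ as the matrix whose row $t$ has the single entry $c[t]$, in column $t^k$.

**Lemma.** *Let $c\in C_k$ and $s(t)=r(k)$, and let $d\in C$ be such that $cd$ is defined. Then*
$$(cd)[t]=c[t]\,d[t^k],\tag{4}$$
$$c^*[t^k]=c[t]^*,\tag{5}$$
$$\|c[t]\|=\|c\|.\tag{6}$$

*Proof.* Write $c=(a,g)$, $d=(b,h)$ and $x=p(a)$. By (A4) and (A2),
$$(cd)[t]=\beta_t\bigl(a\beta_g(b)\bigr)=\beta_t(a)\,\beta_{t|_xg}(b)=c[t]\,d[t^k].$$
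By (A2) and (A5),
$$c^*[t^k]=\beta_{t|_xg}\,\beta_{g^{-1}}(a^*)=\beta_{t|_x}(a^*)=c[t]^*.$$
Since $t|_{s(t)}=t$, axioms (A1)–(A5) make $\beta_t\colon B_{s(t)}\to B_{r(t)}$ a $*$-isomorphism of $C^*$-algebras, with inverse $\beta_{t^{-1}}$. It is therefore isometric. Hence, by (A4) and (A5),
$$\|c[t]\|^2=\|\beta_t(a)\beta_t(a)^*\|=\|\beta_t(aa^*)\|=\|aa^*\|=\|c\|^2.\qquad\square$$

### Step 3. The remaining axioms

Let $c\in C_k$, $d\in C_l$ and $e\in C$ be composable, and let $s(t)=r(k)$; for instance, take $t=r(k)$. By (6), the linear map $c\mapsto c[t]$ is injective on $C_k$. Thus *two elements of one fibre are equal as soon as they agree in one entry*. By (F1) and (F5), the two sides of each of (F3), (F7) and (F8) lie in one fibre. We now use only (3)–(6) and the axioms of $B$.

**(F3)** Both $((cd)e)[t]$ and $(c(de))[t]$ equal $c[t]\,d[t^k]\,e[t^{kl}]$.

**(F4)** $\|cd\|=\|c[t]\,d[t^k]\|\le\|c\|\,\|d\|$.

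**(F7)** $(cd)^*[t^{kl}]=\bigl(c[t]\,d[t^k]\bigr)^*=d^*[t^{kl}]\,c^*[t^k]=(d^*c^*)[t^{kl}]$.

**(F8)** $c^{**}[t]=\bigl(c^*[t^k]\bigr)^*=c[t]^{**}=c[t]$.

**(F9)** We have
$$(c^*c)[t^k]=c^*[t^k]\,c[t]=c[t]^*c[t].\tag{7}$$
So $\|c^*c\|=\|c[t]\|^2=\|c\|^2$. Also $\|c^*\|=\|c[t]^*\|=\|c\|$.

**(F10)** Put $u=s(k)$. The entry at $u$ is the map $C_u\to B_u$, $(b,u)\mapsto b$, which is a $*$-isomorphism by (4) and (5). Taking $t=u^{k^{-1}}$ in (7) gives $(c^*c)[u]=c[t]^*c[t]\ge0$. Hence $c^*c\ge0$.

This proves Theorem 1. $\blacksquare$

## 4. The embedding and blend theorems

This section is not needed for Theorem 1. It gives short proofs of the two theorems of [DL1] on the structure of $C^*(C)$. We do not revisit the converse to Theorem 1 or the integration and disintegration theorems of [DL1].

Let $G$ and $H$ now be locally compact, Hausdorff and étale. Write $\Gamma_c(B)$ for the $*$-algebra of compactly supported continuous sections, with
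$$(\sigma\tau)(x)=\sum_{yz=x}\sigma(y)\tau(z),\qquad \sigma^*(x)=\sigma(x^{-1})^*.$$
The $I$-norm of $\sigma$ is the supremum of the sums $\sum\|\sigma(x)\|$ over the fibres of $r$ and of $s$. As in [DL1], $C^*(B)$ is the completion of $\Gamma_c(B)$ in the norm $\sup_L\|L(\sigma)\|$, where $L$ runs over the $I$-norm decreasing $*$-representations.

Since $U$ is clopen in both $G$ and $H$, these are clopen subgroupoids of $K$. The map $b\mapsto(b,s(p(b)))$ identifies $B$ with $C|_G$. Extension by zero is therefore a $*$-homomorphism $\Gamma_c(B)\to\Gamma_c(C)$ that preserves the $I$-norm. It extends to
$$i\colon C^*(B)\to C^*(C).$$

**Theorem 2** ([DL1, Theorem 6.6]). *If $G$ and $H$ are discrete groups, then $i$ is isometric.*

*Proof.* Let $L$ be an $I$-norm decreasing $*$-representation of $\Gamma_c(B)=\bigoplus_xB_x$ on a Hilbert space $V$. Let our matrices act on $\ell^2(H;V)$ by
$$(\Pi(c)\xi)(t)=L(c[t])\,\xi(t^k)\qquad(c\in C_k).$$
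Since $t\mapsto t^k$ permutes $H$, (6) gives $\|\Pi(c)\|\le\|c\|$. Identities (4) and (5) say that $\Pi(cd)=\Pi(c)\Pi(d)$ and $\Pi(c^*)=\Pi(c)^*$. So $\Pi$ extends linearly to an $I$-norm decreasing $*$-representation of $\Gamma_c(C)$.

Let $1$ be the identity of $H$. For $b\in B_x$ we have $1^x=1$ and $(b,1)[1]=b$. Hence the $(1,1)$ entry of $\Pi(i(\sigma))$ is $L(\sigma)$, and
$$\|L(\sigma)\|\le\|\Pi(i(\sigma))\|\le\|i(\sigma)\|\le\|\sigma\|\qquad(\sigma\in\Gamma_c(B)).$$
Take the supremum over $L$. $\blacksquare$

The hypothesis in [DL1] that the unit fibre is unital is not needed. The argument in the arXiv version of [DL1] checks injectivity only on $\Gamma_c(B)$, whereas the estimate above passes to the completion. Theorem 2 also follows from the general result on subgroups in [AEK, §6].

For the blend theorem, assume that each $B_u$ is unital and that $u\mapsto1_u$ is continuous. For $f\in C_c(H)$, let $j(f)$ be the section of $C$ that equals $(f(h)1_{r(h)},h)$ at $h\in H$ and vanishes off $H$. The continuity assumption is implicit in [DL1]: it is exactly what makes $j(f)$ continuous for all $f\in C_c(U)$.

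The isomorphisms $\beta_h\colon B_{s(h)}\to B_{r(h)}$ preserve units. So by (2), the map $h\mapsto(1_{r(h)},h)$ is multiplicative and sends inverses to adjoints. Hence $j$ is an $I$-norm decreasing $*$-homomorphism, and it extends to $j\colon C^*(H)\to C^*(C)$.

**Theorem 3** (cf. [DL1, Theorem 5.4]). *We have*
$$\Gamma_c(C)=\operatorname{span}\{\,i(\sigma)j(f):\sigma\in\Gamma_c(B),\ f\in C_c(H)\,\}.$$
*In particular, $(C^*(B),C^*(H),i,j,C^*(C))$ is a $C^*$-blend in the sense of* [E]: *the products of elements of the ranges of $i$ and $j$, in either order, span a dense subspace of $C^*(C)$.*

*Proof.* By unique factorization, the convolution has just one term:
$$\bigl(i(\sigma)j(f)\bigr)(x,h)=\bigl(f(h)\sigma(x),\,h\bigr).\tag{8}$$
Let $\tau\in\Gamma_c(C)$, and let $S\subset H$ be the projection of its support, a compact set. By a partition of unity we may assume that $S$ lies in an open bisection $W$ of $H$.

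The map $(x,h)\mapsto x$ is a homeomorphism from $\{(x,h)\in K:h\in W\}$ onto the open set $s^{-1}(r(W))\subset G$. Its inverse is $x\mapsto\bigl(x,(r|_W)^{-1}(s(x))\bigr)$. Transporting $\tau$ along this map and extending by zero gives $\sigma\in\Gamma_c(B)$ with $\tau(x,h)=(\sigma(x),h)$ whenever $h\in W$.

Choose $f\in C_c(H)$ supported in $W$ and equal to $1$ on $S$. Then $\tau=i(\sigma)j(f)$ by (8). The statement for the opposite order follows by taking adjoints. $\blacksquare$

This exact factorization replaces the Stone–Weierstrass and approximation arguments of [DL1, §5].

## References

[AA] M. Aguiar and N. Andruskiewitsch, *Representations of matched pairs of groupoids and applications to weak Hopf algebras*, Contemp. Math. 376 (2005), 127–173.

[AEK] P. Ara, R. Exel and T. Katsura, *Dynamical systems of type $(m,n)$ and their $C^*$-algebras*, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1109.4093.

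[BPRRW] N. Brownlowe, D. Pask, J. Ramagge, D. Robertson and M. F. Whittaker, *Zappa–Szép product groupoids and $C^*$-blends*, Semigroup Forum 94 (2017), 500–519.

[DL1] A. Duwenig and B. Li, *The Zappa–Szép product of a Fell bundle and a groupoid*, J. Funct. Anal. 282 (2022), 109268; arXiv:2006.03128. Numbering refers to the arXiv version.

[DL2] A. Duwenig and B. Li, *Imprimitivity theorems and self-similar actions on Fell bundles*, arXiv:2208.01124.

[E] R. Exel, *Blends and alloys*, C. R. Math. Acad. Sci. Soc. R. Can. 35 (2013), 77–113.

[HKQW] L. Hall, S. Kaliszewski, J. Quigg and D. P. Williams, *Groupoid semidirect product Fell bundles I: actions by isomorphisms*, arXiv:2105.02275.

[KK] M. Krasner and L. Kaloujnine, *Produit complet des groupes de permutations et problème d'extension de groupes II, III*, Acta Sci. Math. (Szeged) 14 (1951).

[KMQW] S. Kaliszewski, P. S. Muhly, J. Quigg and D. P. Williams, *Coactions and Fell bundles*, New York J. Math. 16 (2010), 315–359.

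[MS] A. Mundey and A. Sims, *Homology and twisted $C^*$-algebras for self-similar actions and Zappa–Szép products*, arXiv:2311.09600.

[RW] R. Rosebrugh and R. J. Wood, *Distributive laws and factorization*, J. Pure Appl. Algebra 175 (2002), 327–353.
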